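\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rh*}{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notations*}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\tp}{\mathsf{T}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A direct existence proof for the mCH equation]{The Modified Camassa--Holm Equation with Step-Like Boundary Conditions: A Direct Proof of Existence}
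\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 35Q53; Secondary: 35A01, 35Q15, 37K15}
\keywords{Modified Camassa--Holm equation, step-like data, Riemann--Hilbert problem}

\begin{abstract}
We study the modified Camassa--Holm equation
\[
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m=u-u_{xx},
\]
for initial data with $m>0$ that tend to $A_1$ at $-\infty$ and to $A_2$ at $+\infty$, where $0<A_1<A_2$. Karpenko, Shepelsky, and Teschl showed that, for generic solitonless data, this problem is globally solvable in reciprocal variables, and that it has a classical solution in the physical variables as long as a coefficient $\alpha$ of the solution of a Riemann--Hilbert problem stays positive. We give a short proof of both results. First, we obtain $\alpha$ from an ordinary differential equation in a Banach space, whose solution is global by one energy identity. Then we write down the solution of the Riemann--Hilbert problem in terms of the Jost solutions for $\alpha$.
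\end{abstract}

\maketitle

\section{Introduction}

In the recent paper \cite{KST25}, Karpenko, Shepelsky, and Teschl used a Riemann--Hilbert (RH) problem to prove an existence theorem for the modified Camassa--Holm (mCH) equation
\begin{subequations}\label{cauchy}
\begin{align}
&m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m=u-u_{xx},\qquad x\in\R,\quad t>0,\label{mch}\\
&u(x,0)=u_0(x),\label{ic}
\end{align}
with the step-like boundary conditions
\begin{equation}\label{bc}
u(x,t)\to A_j\quad\text{as }x\to(-1)^j\infty,\qquad j=1,2,\qquad 0<A_1<A_2.
\end{equation}
\end{subequations}
Their RH problem depends on $t$ and on a reciprocal space variable $y$. For generic solitonless data they show that it is uniquely solvable for all $y\in\R$ and $t\ge0$, and that it yields a global solution of the mCH equation in the $(y,t)$ scale. Their main theorem states that this solution gives a classical solution of \eqref{cauchy} on every time interval $[0,T)$ on which a coefficient $\alpha(y,t)$ of the RH solution is positive. Our aim is to give an elementary proof of these results; see Theorems~\ref{thm:y} and~\ref{thm:main}.

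Put $\R_1=(-\infty,0)$ and $\R_2=(0,\infty)$.

\begin{assumption}\label{ass:data}
The function $u_0\in C^3(\R)$ is bounded, and $m_0=u_0-u_0''$ satisfies
\[
m_0>0,\qquad m_0'\in W^{1,1}(\R),\qquad (1+|x|)(m_0-A_j)\in L^1(\R_j),\quad j=1,2.
\]
\end{assumption}

In \cite{KST25} it is required that $m_0>0$ and that $u_0-A_j$ belong to the weighted Sobolev space $H^{6,3}(\R_j)$. We understand, as one must for classical solutions, that $u_0$ is regular across $x=0$. This hypothesis then implies Assumption~\ref{ass:data} by the Cauchy--Schwarz inequality. Our notion of solution is that of \cite{KST25}.

\begin{definition}\label{def:sol}
A \emph{classical solution} of \eqref{cauchy} on $[0,T)$ is a function $u$ with $u,u_x,m\in C^1(\R\times[0,T))$ that satisfies \eqref{cauchy} and for which $m(\cdot,t)-A_j\in L^1(\R_j)$ for $j=1,2$ and every $t\in[0,T)$.
\end{definition}

The RH formalism for \eqref{mch} was developed in \cite{BKS20} for a constant background and in \cite{KST23} for a step-like one. For the constant background, existence was studied by inverse scattering in \cite{YFL}. The later step-like papers \cite{KST26a,KST26b} treat a two-component system and take a solution of the Cauchy problem as given. The only proof of Theorems~\ref{thm:y} and~\ref{thm:main} known to us is the one in \cite{KST25}. It solves the RH problem by Fredholm theory for discontinuous symbols and a vanishing lemma, differentiates the solution in $y$ and $t$, and derives the Lax pair from it. It then finds the behavior as $y\to\pm\infty$ by a steepest descent analysis of two RH problems, with local parametrices. Direct scattering is needed as well, to verify the initial condition.

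We argue in the opposite direction, and of these tools we keep only direct scattering. In terms of
\[
z=A_2y,\qquad \alpha=1/m,\qquad p=u-u_x,\qquad q=u+u_x,
\]
the mCH equation in reciprocal variables is the system
\begin{equation}\label{sys}
\alpha_t=q-p,\qquad p_z=1-\alpha p,\qquad q_z=\alpha q-1.
\end{equation}
The last two equations express $p$ and $q$ through $\alpha$, so that the first becomes an ordinary differential equation for $\alpha$. They also imply
\begin{equation}\label{laws}
(pq)_z=q-p,\qquad (p+q)_z=\alpha(q-p).
\end{equation}
Let $b(z)$ be the step function equal to $1/A_j$ on $\R_j$. From \eqref{laws} we obtain
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\int_\R(\alpha-b)^2\,\dd z
=2(A_2-A_1)-2\Bigl(\frac1{A_1}-\frac1{A_2}\Bigr)(pq)(0,t)\le 2(A_2-A_1),
\end{equation}
because $p$ and $q$ are positive whatever the sign of $\alpha$. This bound makes the solution global. Its regularity and its behavior at infinity come with the construction. The Jost solutions for the potential $\alpha(\cdot,t)$ then solve the RH problem, and by uniqueness our $\alpha$ is the function $\alpha$ of \cite{KST25}.

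The ingredients have the following sources. Solving Camassa--Holm-type equations as ordinary differential equations along characteristics is a well-known method; see \cite{BC07} and, for nonvanishing asymptotics, \cite{GHR12}. The work closest to Section~\ref{sec:ode} is that of Gao and Liu \cite{GL18}. They solve \eqref{mch} in Lagrangian coordinates for compactly supported $m_0$ until characteristics collide, and they already use the factorization $pq$ of the velocity and the equation for the Jacobian. The identities \eqref{laws} are known conservation laws; for the one with density $1/m$, see \cite{M13} and its use in stability theory in \cite{DLL}. The good sign in \eqref{energy} is familiar from relative entropy estimates for rarefaction waves \cite{DP79}, and the same ordering of the end states is used for the Camassa--Holm equation in \cite{GJWZ08}. The Lax pair is due to Qiao \cite{Q06}, the Volterra estimates are classical (cf.\ \cite{DT79}), and the formula for the RH solution in terms of Jost solutions is that of \cite{KST23,KST25}. Our contribution is the observation that \eqref{energy} solves \eqref{sys} globally, also where $\alpha$ changes sign, and so replaces the analysis of the inverse problem. The proofs below rely on none of these papers.

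Section~\ref{sec:rh} introduces the scattering data and the RH problem. In Section~\ref{sec:ode} we solve \eqref{sys}, using no spectral theory. In Section~\ref{sec:id} we pass from this solution to the solution of the RH problem. The two theorems are stated and proved in Section~\ref{sec:main}.

\begin{notations*}
We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices and $\CC^\pm$ for the open half-planes. We set
\[
K=\tfrac1{\sqrt2}(-I+\ii\sigma_1),\qquad b_j=1/A_j,\qquad F^*=\sigma_1\overline F\quad(F\in\CC^2).
\]
Thus $\det K=1$ and $b_1>b_2>0$. Let $l_j(\lambda)=(\lambda^2-b_j^2)^{1/2}$, with the cut $\Gamma_j=[-b_j,b_j]$ and with $l_j\sim\lambda$ at infinity, and let
\[
f_j(z,t,\lambda)=\frac{\ii l_j}2\Bigl(z-\frac{2A_jt}{\lambda^2}\Bigr).
\]
On the real axis we take values from $\CC^+$ unless stated otherwise. For $\lambda\in\overline{\CC^+}$ we have $\Im l_j\ge0$, and we put
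\[
\xi_j=\frac{b_j}{\lambda+l_j}=\frac{\lambda-l_j}{b_j},\qquad
\eta_j=\frac{\lambda}{b_j-\ii l_j},\qquad
\kappa_j=(1-\xi_j^2)^{-1/2}=\Bigl(\frac{\lambda+l_j}{2l_j}\Bigr)^{1/2},
\]
with the principal root. Here $|\xi_j|=1$ on $\Gamma_j$, $|\xi_j|<1$ elsewhere, and $\xi_j$ is real on $\R\setminus\Gamma_j$. Direct multiplication gives
\begin{equation}\label{gauge}
K(I+\xi_j\sigma_1)=\nu_j\,(\eta_jI+\sigma_1),\qquad \nu_j=(\ii-\xi_j)/\sqrt2\neq0.
\end{equation}
\end{notations*}

\section{Basic Riemann--Hilbert problem}\label{sec:rh}

At $t=0$ the reciprocal variable $z=A_2y$ is given by
\begin{equation}\label{z0}
z=A_2x-\int_x^\infty(m_0(s)-A_2)\,\dd s,\qquad \dd z=m_0\,\dd x.
\end{equation}
Since $m_0$ lies between two positive constants, this is a bi-Lipschitz change of variable. Denote its inverse by $x_0(z)$ and put $\alpha_0=1/(m_0\circ x_0)$. Assumption~\ref{ass:data} and the chain rule give
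\begin{equation}\label{alpha0}
\alpha_0\in C^1(\R),\qquad \alpha_0'\in W^{1,1}(\R),\qquad (1+|z|)(\alpha_0-b)\in L^1(\R).
\end{equation}

\subsection{Jost solutions}

For a real potential $\alpha(z)$ consider the equation
\begin{equation}\label{zs}
F_z=UF,\qquad U=-\tfrac12(\ii\lambda\sigma_3+\alpha\sigma_2)
=\tfrac12K^{-1}\begin{pmatrix}-\alpha&\lambda\\-\lambda&\alpha\end{pmatrix}K.
\end{equation}
For real $\lambda$ it is invariant under $F\mapsto F^*$. Let $U_j$ be the value of $U$ at $\alpha=b_j$. Then $U_j^2=-\frac14l_j^2I$, and
\[
U_j\chi_j^\infty=(-1)^j\tfrac{\ii l_j}2\chi_j^\infty,\qquad\text{where}\quad
\chi_1^\infty=(1,\xi_1)^\tp,\quad\chi_2^\infty=(\xi_2,1)^\tp.
\]

\begin{lemma}\label{lem:jost}
Let $(1+|z|)(\alpha-b)\in L^1(\R)$. For $j=1,2$ the problem
\begin{equation}\label{jost}
\partial_z\chi_j=\bigl(U-(-1)^j\tfrac{\ii l_j}2\bigr)\chi_j,\qquad
\chi_j\to\chi_j^\infty\quad\text{as }z\to(-1)^j\infty,
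\end{equation}
has a solution that is analytic in $\lambda\in\CC^+$ and continuous in $\lambda\in\overline{\CC^+}$. For $l_j\ne0$ there is no other solution. Moreover, if $|l_2|\ge\delta>0$ and $\tilde\chi$ is any locally absolutely continuous function tending to $\chi_2^\infty$ at $+\infty$, then
\begin{equation}\label{stab}
|\chi_2(z)-\tilde\chi(z)|\le C\int_z^\infty|\rho|\,\dd s,\qquad
\rho:=\tilde\chi_z-\bigl(U-\tfrac{\ii l_2}2\bigr)\tilde\chi,
\end{equation}
where $C$ depends only on $\alpha$, $z$, and $\delta$.
\end{lemma}

\begin{proof}
The reflection
\begin{equation}\label{reflect}
\alpha(z)\mapsto\alpha(-z),\qquad F(z)\mapsto\sigma_1F(-z)
\end{equation}
preserves \eqref{zs} and exchanges the two ends. As the order of $b_1$ and $b_2$ plays no role here, it suffices to take $j=2$. For $w\ge0$ the matrix
\[
P(w)=\eul^{-w(U_2-\ii l_2/2)}=\frac{1+\eul^{\ii l_2w}}2\,I-\frac{\eul^{\ii l_2w}-1}{\ii l_2}\,U_2
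\]
fixes $\chi_2^\infty$. Since $|U_2|\le C(1+|l_2|)$, it satisfies $|P(w)|\le C(1+\min\{w,|l_2|^{-1}\})$ uniformly in $\lambda\in\overline{\CC^+}$. On a half-line $z\ge z_0$, the kernel of the Volterra equation
\begin{equation}\label{volterra}
\chi_2(z)=\chi_2^\infty+\frac12\int_z^\infty P(s-z)\,(\alpha(s)-b_2)\,\sigma_2\,\chi_2(s)\,\dd s
\end{equation}
thus has the integrable majorant $C(1+s-z_0)|\alpha(s)-b_2|$. Hence the Neumann series converges uniformly in $z\ge z_0$ and $\lambda$. Its sum solves \eqref{jost} and depends on $\lambda$ as stated.

If $|l_2|\ge\delta$, then $P$ is bounded. For integrable $\rho$, variation of constants shows that $\tilde\chi$ satisfies \eqref{volterra} with the extra term $-\int_z^\infty P(s-z)\rho(s)\,\dd s$. Gronwall's inequality gives \eqref{stab}, and the case $\rho=0$ gives uniqueness.
\end{proof}

\subsection{Scattering data}

Take $\alpha=\alpha_0$. The functions $\psi_j=\chi_j\eul^{(-1)^j\ii l_jz/2}$ are nonzero solutions of \eqref{zs}, and $W(\lambda)=\det(\psi_1,\psi_2)$ does not depend on $z$. For a solution $F$ of \eqref{zs}, the quantity $[F]=|F_1|^2-|F_2|^2=\det(F,F^*)$ satisfies $[F]_z=(\Im\lambda)|F|^2$. Integrating from $(-1)^j\infty$, we find that $[\psi_1]\ge0$, with equality for $\lambda\in\Gamma_1$, and that $[\psi_2]<0$ for $\lambda\notin\Gamma_2$. Consequently,
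\begin{equation}\label{Wne0}
W(\lambda)\ne0,\qquad \lambda\in\overline{\CC^+}\setminus\Gamma_2.
\end{equation}
On $\R\setminus\Gamma_2$ we have $\det(\psi_2^*,\psi_2)=1-\xi_2^2=\kappa_2^{-2}>0$. The \emph{reflection coefficient} $r(\lambda)$ is defined there by
\begin{equation}\label{r}
\psi_1=c(\lambda)\bigl(\psi_2^*+r(\lambda)\psi_2\bigr),\qquad c=\kappa_2^2W\ne0.
\end{equation}
Since $[\psi_1]=|c|^2\kappa_2^{-2}(1-|r|^2)$, we have $|r|=1$ on $\Gamma_1\setminus\Gamma_2$.

\begin{assumption}\label{ass:scat}
The data are \emph{solitonless}, that is, $W\ne0$ on $(-b_2,b_2)$, and \emph{generic}, that is, $W(\pm b_2)\ne0$.
\end{assumption}

\begin{rh*}
Given $y\in\R$ and $t\ge0$, put $z=A_2y$. Find a $2\times2$ matrix function $\hat N(y,t,\cdot)$ such that the entries of $\hat N-I$ belong to the Hardy spaces $H^2(\CC^\pm)$ and $\hat N_+=\hat N_-\hat G$ almost everywhere on $\R$, where
\begin{equation}\label{jump}
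\hat G=\eul^{-f_2\sigma_3}\begin{pmatrix}1-|r|^2&-\bar r\\ r&1\end{pmatrix}\eul^{f_2\sigma_3}
\quad\text{on }\R\setminus\Gamma_2,\qquad
\hat G=-\ii\sigma_1\quad\text{on }\Gamma_2.
\end{equation}
\end{rh*}

\begin{remark}
These are the scattering hypothesis and the Right RH problem of \cite{KST25}. Indeed, after the substitution \eqref{z0}, the Jost matrices $\Psi_j$ of that paper are such that $K^{-1}\Psi_j$ solves \eqref{zs}. They have determinant one and are normalized at $(-1)^j\infty$ by a scalar multiple of $(\eta_jI+\sigma_1)\eul^{-\ii l_j(z+C_j)\sigma_3/2}$, where $C_1$ is a real constant and $C_2=0$. By \eqref{gauge}, the first column of $\Psi_1$ is $\pm\kappa_1\eul^{-\ii l_1C_1/2}K\psi_1$, and $\Psi_2=\pm\kappa_2K(\psi_2^*,\psi_2)$. The scattering coefficients of \cite{KST25} therefore satisfy
\[
c_{21}/c_{11}=r,\qquad c_{11}=\pm\kappa_1\kappa_2\eul^{-\ii l_1C_1/2}\,W.
\]
So the discrete spectrum consists of the zeros of $W$ in $(-b_2,b_2)$. The constant $\gamma_2$ of \cite{KST25}, which is proportional to the coefficient of $l_2^{-1/2}$ in $c_{11}$ at $\pm b_2$, is nonzero exactly when $W(\pm b_2)\ne0$. The separate formula given there for the jump on $\Gamma_1\setminus\Gamma_2$ is \eqref{jump} with $|r|=1$. Finally, the Smirnov class $\dot E^2$ of a half-plane is its Hardy space $H^2$.
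\end{remark}

\section{Existence of a solution in the reciprocal variables}\label{sec:ode}

Put $k(z)=\eul^{-b_2|z|/2}$ and
\begin{equation}\label{pq}
p[\alpha](z)=\int_{-\infty}^z\eul^{-\int_s^z\alpha}\,\dd s,\qquad
q[\alpha](z)=\int_z^\infty\eul^{-\int_z^s\alpha}\,\dd s.
\end{equation}
For these integrals to converge, $\alpha$ only has to be positive on average, in the sense that
\begin{equation}\label{mean}
\int_J\alpha\,\dd z\ge\tfrac12b_2|J|-M\qquad\text{for every bounded interval }J.
\end{equation}
Since $\int_J\alpha\,\dd z\ge b_2|J|-\|\alpha-b\|_{L^2}|J|^{1/2}$, this condition holds with
\begin{equation}\label{M}
M=\tfrac12A_2\|\alpha-b\|_{L^2}^2
\end{equation}
whenever $\alpha-b\in L^2(\R)$.

\begin{lemma}\label{lem:pq}
Let $\alpha$ and $\tilde\alpha$ be real, locally integrable functions satisfying \eqref{mean}. Then $p[\alpha]$ and $q[\alpha]$ are the only bounded solutions of $p_z=1-\alpha p$ and $q_z=\alpha q-1$. They take values in $(0,2A_2\eul^M]$, and
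\begin{equation}\label{lip}
|p[\alpha]-p[\tilde\alpha]|+|q[\alpha]-q[\tilde\alpha]|\le2A_2\eul^M\;k*|\alpha-\tilde\alpha|.
\end{equation}
\end{lemma}

\begin{proof}
The integrands in \eqref{pq} are at most $\eul^Mk(z-s)$, while the solutions $\exp(\mp\int_0^z\alpha)$ of the homogeneous equations are unbounded. This proves everything except \eqref{lip}. By the mean value theorem and Fubini's theorem,
\[
|q[\alpha]-q[\tilde\alpha]|(z)\le\eul^M\int_z^\infty k(z-s)\int_z^s|\alpha-\tilde\alpha|(w)\,\dd w\,\dd s
=2A_2\eul^M\int_z^\infty k(z-w)|\alpha-\tilde\alpha|(w)\,\dd w.
\]
The same computation for $p$ gives the integral over $(-\infty,z)$.
\end{proof}

\begin{proposition}\label{prop:ode}
Under Assumption~\ref{ass:data}, the system \eqref{sys} has exactly one solution $\alpha,p,q\in C^1(\R\times[0,\infty))$ such that $\alpha(\cdot,0)=\alpha_0$ and $p,q$ are bounded on every strip $\R\times[0,T]$, $T<\infty$. For every $t\ge0$ it satisfies
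\begin{equation}\label{decay}
(1+|z|)(\alpha-b),\ \ p-b^{-1},\ \ q-b^{-1}\in L^1(\R),\qquad\alpha_z\in W^{1,1}(\R),
\end{equation}
and $p,q\to A_j$ as $z\to(-1)^j\infty$. At $t=0$ we have $\frac12(p+q)=u_0\circ x_0$.
\end{proposition}

\begin{proof}
\emph{Local existence.} Let
\[
\|h\|=\sup|h|+\int_\R(1+|z|)|h|\,\dd z,
\]
and let $X$ be the Banach space of real continuous functions for which this norm is finite. The norm dominates the $L^2$ norm. Convolution with $k$ is bounded in it, because $1+|z|\le(1+|z-s|)(1+|s|)$.

Evaluating \eqref{pq} for the step function gives $|p[b]-b^{-1}|+|q[b]-b^{-1}|\le(A_2-A_1)k$. So for $\alpha\in\alpha_0+X$, the estimate \eqref{lip} with $\tilde\alpha=b$ yields
\begin{equation}\label{tails}
|p[\alpha]-b^{-1}|+|q[\alpha]-b^{-1}|\le C\,(k+k*|\alpha-b|),
\end{equation}
where $C$ depends only on a bound for $\|\alpha-b\|_{L^2}$. In particular, $p[\alpha]$ and $q[\alpha]$ tend to $A_j$ at $(-1)^j\infty$. By \eqref{tails} and \eqref{lip}, the map $\alpha\mapsto q[\alpha]-p[\alpha]$ takes $\alpha_0+X$ into $X$ and is Lipschitz on every set on which $\|\alpha-b\|_{L^2}$ is bounded. Picard's theorem gives a maximal $C^1$ solution $\alpha\colon[0,T_*)\to\alpha_0+X$ of
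\[
\alpha_t=q[\alpha]-p[\alpha],\qquad\alpha(0)=\alpha_0.
\]
We put $p=p[\alpha]$ and $q=q[\alpha]$.

\emph{Global existence.} By \eqref{laws},
\begin{align*}
\frac12\frac{\dd}{\dd t}\|\alpha-b\|_{L^2}^2
&=\int_\R(p+q)_z\,\dd z-\int_\R b\,(pq)_z\,\dd z\\
&=2(A_2-A_1)-b_1\bigl((pq)(0,t)-A_1^2\bigr)-b_2\bigl(A_2^2-(pq)(0,t)\bigr),
\end{align*}
which is \eqref{energy}. Suppose that $T_*<\infty$. Then $\|\alpha-b\|_{L^2}$ is bounded on $[0,T_*)$, and \eqref{tails} gives $\|\alpha_t\|\le C(1+\|\alpha-b\|)$ with a fixed $C$. By Gronwall's inequality, $\|\alpha_t\|$ is bounded. Hence $\alpha(t)$ converges in $\alpha_0+X$ as $t\to T_*$ and can be continued. This contradiction shows that $T_*=\infty$.

\emph{Regularity.} On each strip, $\alpha$ and $\alpha_t$ are continuous and bounded, and \eqref{mean} holds with a single $M$. The $t$-derivatives of the integrands in \eqref{pq} are bounded by $C|z-s|k(z-s)$. So $p,q,p_t,q_t$ are continuous and bounded on the strip, and by \eqref{sys} the same is true of $p_z,q_z$. Differentiating $\alpha=\alpha_0+\int_0^t(q-p)\,\dd\tau$, we get
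\[
\alpha_z=\alpha_0'+\int_0^t\bigl(\alpha(p+q)-2\bigr)\dd\tau,\qquad
\alpha_{zz}=\alpha_0''+\int_0^t\bigl(\alpha_z(p+q)+\alpha^2(q-p)\bigr)\dd\tau.
\]
By \eqref{alpha0} and \eqref{tails}, the first formula shows that $\alpha_z$ is continuous and is bounded in $L^1(\R)$ for bounded $t$. The second then gives $\alpha_{zz}\in L^1(\R)$. The rest of \eqref{decay} follows from $\alpha\in\alpha_0+X$ and \eqref{tails}.

\emph{Initial values.} Since $u_0$ and $u_0''$ are bounded, so is $u_0'$. The functions $(u_0\mp u_0')\circ x_0$ are thus bounded solutions of the last two equations in \eqref{sys} with $\alpha=\alpha_0$. By Lemma~\ref{lem:pq} they equal $p(\cdot,0)$ and $q(\cdot,0)$.

\emph{Uniqueness.} Let $\tilde\alpha,\tilde p,\tilde q$ be another solution in the stated class, and fix a strip. Since $\tilde\alpha_t=\tilde q-\tilde p=(\tilde p\tilde q)_z$, both $\tilde\alpha-\alpha_0$ and $\int_J(\tilde\alpha-\alpha_0)\,\dd z$ are bounded there, the latter uniformly in $J$. So $\tilde\alpha$ satisfies \eqref{mean} with a single $M$, and Lemma~\ref{lem:pq} gives $\sup_z|\alpha_t-\tilde\alpha_t|\le C\sup_z|\alpha-\tilde\alpha|$. By Gronwall's inequality the two solutions coincide.
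\end{proof}

\section{From a solution of the mCH equation to a solution of the RH problem}\label{sec:id}

In this section $\alpha,p,q$ is the solution from Proposition~\ref{prop:ode}. Let $\chi_j(z,t,\lambda)$ be given by Lemma~\ref{lem:jost} for the potential $\alpha(\cdot,t)$, and put
\[
\psi_j=\chi_j\eul^{(-1)^jf_j},\qquad D=\det(\chi_1,\chi_2).
\]
At $t=0$ these $\psi_j$ are the functions of Section~\ref{sec:rh}.

\begin{lemma}\label{lem:time}
The relation \eqref{r} holds for all $t\ge0$ with the same $c$ and $r$. Under Assumption~\ref{ass:scat}, the function $D(z,t,\cdot)$ has no zeros in $\overline{\CC^+}$.
\end{lemma}

\begin{proof}
For $\lambda\ne0$ put
\[
V=\frac{\sigma_2}{\lambda^2}+\frac{(q-p)\sigma_1+\ii(p+q)\sigma_3}{2\lambda}.
\]
The system \eqref{sys} is equivalent to $U_t-V_z+[U,V]=0$. Define $S(z,t)$ by $S_t=VS$ and $S(z,0)=I$. The matrix $R=S_z-U(z,t)S+SU(z,0)$ then satisfies $R_t=VR$ and $R(z,0)=0$, so it vanishes. Thus $S$ carries solutions of \eqref{zs} at time $0$ to solutions at time $t$.

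As $z\to(-1)^j\infty$, the matrix $V$ tends to $-2A_j\lambda^{-2}U_j$, boundedly on bounded time intervals. Hence $S\to\exp(-2A_jt\lambda^{-2}U_j)$. It follows that $\eul^{-(-1)^jf_j(z,t,\lambda)}S(z,t)\psi_j(z,0)$ solves \eqref{jost} at time $t$. By uniqueness,
\[
\psi_j(z,t)=S(z,t)\psi_j(z,0)
\]
for $\lambda\in\CC^+$, and by continuity also for real $\lambda\ne0$. For real $\lambda$ the matrix $V$, and with it $S$, commutes with $F\mapsto F^*$. This proves the first claim.

Since $\det S=1$, we also have $D=W\eul^{f_1-f_2}$. The exponent is continuous at $\lambda=0$, because $A_jl_j=\ii+\ord(\lambda^2)$. So the second claim follows from \eqref{Wne0} and Assumption~\ref{ass:scat}.
\end{proof}

From now on let Assumption~\ref{ass:scat} hold, and define
\begin{equation}\label{N}
\hat N=\Bigl(\frac{\chi_1}{\kappa_2D},\ \kappa_2\chi_2\Bigr)\quad\text{in }\CC^+,\qquad
\hat N(\lambda)=\sigma_1\overline{\hat N(\bar\lambda)}\sigma_1\quad\text{in }\CC^-.
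\end{equation}
This matrix is analytic in $\CC\setminus\R$ and has determinant one.

\begin{lemma}\label{lem:exp}
Fix $(z,t)$ and put $a=\exp\bigl(\frac12\int_z^\infty(\alpha-b_2)\,\dd s\bigr)$ and $n=\frac\ii2\int_z^\infty(\alpha^2-b_2^2)\,\dd s$. Then, uniformly in $\CC^+$,
\begin{align}
\hat N&=I+\frac1{2\lambda}\begin{pmatrix}-n&\alpha\\ \alpha&n\end{pmatrix}+\ord(\lambda^{-2}),&&\lambda\to\infty,\label{Ninf}\\
K\hat N&=\ii\begin{pmatrix}\lambda p/(2a)&a\\ 1/a&\lambda qa/2\end{pmatrix}+\ord(\lambda^2),&&\lambda\to0.\label{N0}
\end{align}
\end{lemma}

\begin{proof}
In each case we insert an explicit function $\tilde\chi$ into \eqref{stab}. By Proposition~\ref{prop:ode}, all integrals below converge and $\tilde\chi\to\chi_2^\infty$ as $z\to+\infty$.

(a) For large $\lambda$ take $\tilde\chi=\eul^g(\omega,1)^\tp$, where
\[
\omega=\xi_2+\frac{\alpha-b_2}{2\lambda}+\frac{\ii\alpha_z}{2\lambda^2},\qquad
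g=\frac\ii2\int_z^\infty(\alpha\omega-b_2\xi_2)\,\dd s.
\]
The second component of $\rho$ vanishes, because $\lambda-l_2=b_2\xi_2$. In view of $2\lambda\xi_2=b_2(1+\xi_2^2)$, the first component is $\eul^g$ times
\[
\omega_z+\ii\lambda\omega-\frac{\ii\alpha}2(1+\omega^2)
=\frac{\ii\alpha_{zz}}{2\lambda^2}+\frac\ii2\bigl(b_2\xi_2^2-\alpha\omega^2\bigr).
\]
Since $\xi_2=b_2/(2\lambda)+\ord(\lambda^{-3})$, this is $\ord(\lambda^{-2})$ in $L^1(z,\infty)$, and $g=n/(2\lambda)+\ord(\lambda^{-2})$. Using \eqref{reflect} for $\chi_1$, we obtain
\[
\chi_2=\Bigl(\frac\alpha{2\lambda},\,1+\frac n{2\lambda}\Bigr)^\tp+\ord(\lambda^{-2}),\qquad
\chi_1=\Bigl(1+\frac{\tilde n}{2\lambda},\,\frac\alpha{2\lambda}\Bigr)^\tp+\ord(\lambda^{-2})
\]
with some $\tilde n(z,t)$. Hence $D=1+(n+\tilde n)/(2\lambda)+\ord(\lambda^{-2})$. As $\kappa_2=1+\ord(\lambda^{-2})$, we arrive at \eqref{Ninf}.

(b) For small $\lambda$ we use \eqref{gauge} and the second form of $U$ in \eqref{zs}. Take $K\tilde\chi=\nu_2\eul^g(1,\omega)^\tp$, where now
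\[
\omega=b_2\eta_2q,\qquad g=\frac12\int_z^\infty\bigl(\alpha-b_2-\lambda(\omega-\eta_2)\bigr)\dd s.
\]
The first component of $K\rho$ vanishes, because $\lambda\eta_2=b_2+\ii l_2$. In view of $q_z=\alpha q-1$ and $2b_2\eta_2=\lambda(1+\eta_2^2)$, the second component is $\nu_2\eul^g$ times
\[
\omega_z-\alpha\omega+\frac\lambda2(1+\omega^2)=\frac{\lambda\eta_2^2}2\,(b_2^2q^2-1).
\]
Since $b_2\eta_2=\lambda/2+\ord(\lambda^3)$, this is $\ord(\lambda^3)$ in $L^1(z,\infty)$, and $\eul^g=a+\ord(\lambda^2)$. The reflection \eqref{reflect} exchanges $p$ and $q$, and $K$ commutes with $\sigma_1$. Therefore
\[
K\chi_2=\nu_2a\,(1,\lambda q/2)^\tp+\ord(\lambda^2),\qquad
K\chi_1=\nu_1\tilde a\,(\lambda p/2,1)^\tp+\ord(\lambda^2)
\]
with some $\tilde a(z,t)>0$, and $D=-\nu_1\nu_2a\tilde a+\ord(\lambda^2)$. Taking determinants in \eqref{gauge} gives $(\kappa_2\nu_2)^2=(\eta_2^2-1)^{-1}$, and $\xi_2(0)=-\ii$ fixes the sign in $\kappa_2\nu_2=\ii+\ord(\lambda^2)$. This proves \eqref{N0}.
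\end{proof}

\begin{proposition}\label{prop:rh}
For all $y\in\R$ and $t\ge0$, the matrix \eqref{N} is the unique solution of the RH problem.
\end{proposition}

\begin{proof}
\emph{Hardy class.} The functions $\chi_j$, $1/D$, and $1/\kappa_2$ are continuous in $\overline{\CC^+}$, and $\kappa_2^2=(\lambda+l_2)/(2l_2)$. Together with \eqref{Ninf} this gives
\[
|\hat N-I|^2\le C\,|\lambda^2-b_2^2|^{-1/2}(1+|\lambda|)^{-1}.
\]
The right-hand side decreases with $|\Im\lambda|$ and is integrable over $\R$. Hence $\hat N-I\in H^2(\CC^\pm)$.

\emph{Jump.} Let $F=\hat N\eul^{-f_2\sigma_3}$. For real $\lambda\ne0,\pm b_2$, the definition \eqref{N} gives
\[
F_+=(\varphi,\psi),\qquad F_-=(\psi^*,\varphi^*),\qquad\det F_\pm=1,
\]
where $\psi=\kappa_2\psi_2$ and $\varphi$ is a multiple of $\psi_1$.

On $\R\setminus\Gamma_2$ we have $\kappa_2>0$ and $\det(\psi^*,\psi)=1$. So Lemma~\ref{lem:time} gives $\varphi=\psi^*+r\psi$ and $\varphi^*=\psi+\bar r\psi^*$. Hence
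\[
F_-^{-1}F_+=\begin{pmatrix}1&-\bar r\\0&1\end{pmatrix}\begin{pmatrix}1&0\\r&1\end{pmatrix},
\]
which is the first jump in \eqref{jump}.

Inside $\Gamma_2$ the numbers $\ii l_j$ and $f_j$ are real and $(\chi_j^\infty)^*=\bar\xi_j\chi_j^\infty$. The uniqueness in Lemma~\ref{lem:jost} gives $\psi_j^*=\bar\xi_j\psi_j$. Write $\lambda=b_2\cos\theta$ with $0<\theta<\pi$. Then $\xi_2=\eul^{-\ii\theta}$ and $\arg\kappa_2=\theta/2-\pi/4$, so that $\psi^*=\ii\psi$. Also $\varphi^*$ is a multiple of $\varphi$, and $\det F_\pm=1$ forces $\varphi^*=\ii\varphi$. Thus $F_+=F_-(-\ii\sigma_1)$. Since $f_2$ changes sign across $\Gamma_2$, this is the second jump in \eqref{jump}.

\emph{Uniqueness.} Here the argument is the usual one. Let $\tilde N$ be any solution. Since $\det\hat N=1$, the entries of $\hat N^{-1}-I$ lie in $H^2(\CC^\pm)$. So $E=\tilde N\hat N^{-1}-I$ has entries in $H^1+H^2$ in each half-plane, and $E_+=E_-$ almost everywhere. For a function in the Hardy space $H^1$ or $H^2$ of a half-plane, the Cauchy integral of its boundary values reproduces it in that half-plane and vanishes in the other \cite[Chapter~11]{D70}. Thus $E$ is the Cauchy integral of $E_+-E_-=0$.
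\end{proof}

\section{Existence of a solution of the mCH equation}\label{sec:main}

\subsection{The solution in the $(y,t)$ scale}

\begin{theorem}\label{thm:y}
Let Assumptions~\ref{ass:data} and~\ref{ass:scat} hold. Then the RH problem has a unique solution $\hat N$ for every $(y,t)\in\R\times[0,\infty)$. In $\CC^+$ this solution has expansions
\[
\hat N=I+\frac1{2\lambda}\begin{pmatrix}*&\alpha\\ \alpha&*\end{pmatrix}+\ord(\lambda^{-2}),\qquad
K\hat N=\ii\begin{pmatrix}\lambda\hat a_2&\hat a_1\\ \hat a_1^{-1}&\lambda\hat a_3\end{pmatrix}+\ord(\lambda^2)
\]
as $\lambda\to\infty$ and $\lambda\to0$, respectively, with real $\alpha,\hat a_1,\hat a_2,\hat a_3$. Put
\[
\beta=-2\hat a_1\hat a_2,\qquad\gamma=2\hat a_1^{-1}\hat a_3,\qquad
\hat u=\tfrac12(\gamma-\beta),\qquad\hat v=\tfrac12(\gamma+\beta).
\]
Then the following statements hold.
\begin{enumerate}[(1)]
\item The functions $\alpha,\hat u,\hat v$ belong to $C^1(\R\times[0,\infty))$ and solve the mCH equation in the $(y,t)$ scale:
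\begin{equation}\label{sys-y}
\alpha_t=2\hat v,\qquad\hat u_y=A_2\alpha\hat v,\qquad\hat v_y=A_2(\alpha\hat u-1).
\end{equation}
\item $\hat u(y,0)=u_0(x_0(A_2y))$ and $\alpha(y,0)=1/m_0(x_0(A_2y))$.
\item For every $t\ge0$ we have $\alpha(\cdot,t)-1/A_j\in L^1(\R_j)$, and $(\hat u,\hat v)\to(A_j,0)$ as $y\to(-1)^j\infty$.
\item This is the only $C^1$ solution of \eqref{sys-y} with the initial values \textup{(2)} for which $\hat u$ and $\hat v$ are bounded on every strip $\R\times[0,T]$, $T<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rh} and Lemma~\ref{lem:exp}, the solution exists, is unique, and has expansions of the stated form. In them, $\alpha$ is the function from Proposition~\ref{prop:ode} at $z=A_2y$, while $\beta=-p$ and $\gamma=q$. Thus \eqref{sys-y} is \eqref{sys}, and (1)--(4) are contained in Proposition~\ref{prop:ode}.
\end{proof}

In \cite{KST25} the solution of \eqref{sys-y} is called unique without naming a class. Item (4) supplies one.

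\subsection{The solution in the $(x,t)$ scale}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:data} and~\ref{ass:scat} hold, and let $\alpha$ and $\hat u$ be obtained from the RH problem as in Theorem~\ref{thm:y}. Suppose that $\alpha>0$ on $\R\times[0,T)$, where $0<T\le\infty$. Then for every $t\in[0,T)$ the function
\begin{equation}\label{x}
x(y,t)=y-A_2\int_y^\infty\Bigl(\alpha(s,t)-\frac1{A_2}\Bigr)\dd s+A_2^2t
\end{equation}
is a $C^1$-diffeomorphism of $\R$ onto $\R$. If $y(x,t)$ denotes its inverse, then
\[
u(x,t)=\hat u(y(x,t),t),\qquad m(x,t)=1/\alpha(y(x,t),t)
\]
is a classical solution of \eqref{cauchy} on $[0,T)$. In particular, this solution is global if $\alpha>0$ on $\R\times[0,\infty)$.
\end{theorem}

\begin{proof}
We return to the variable $z$. As we have just seen, $\alpha$ and $\hat u=\frac12(p+q)$, $\hat v=\frac12(q-p)$ are given by Proposition~\ref{prop:ode}. Formula \eqref{x} reads $x=b_2z-\int_z^\infty(\alpha-b_2)\,\dd s+A_2^2t$. Since $t\mapsto\alpha-b$ is $C^1$ with values in $L^1(\R)$, the identities \eqref{laws} give
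\[
x_z=\alpha,\qquad x_t=A_2^2-\int_z^\infty(pq)_z\,\dd s=pq.
\]
By \eqref{mean}, $x\to\pm\infty$ as $z\to\pm\infty$. As $\alpha>0$, the map $(z,t)\mapsto(x,t)$ is a $C^1$-diffeomorphism of $\R\times[0,T)$ onto itself. Under this map $\partial_z$ becomes $\alpha\partial_x$, and $\partial_t$ becomes $\partial_t+pq\,\partial_x$.

The equations $\hat u_z=\alpha\hat v$ and $\hat v_z=\alpha\hat u-1$ now say that $u_x=\hat v$ and $u-u_{xx}=1/\alpha=m$. So $u,u_x,m\in C^1$ and $u^2-u_x^2=pq$. Moreover,
\[
m_t+pq\,m_x=-\frac{\alpha_t}{\alpha^2}=-\frac{(pq)_z}{\alpha^2}=-m\,(pq)_x,
\]
which is \eqref{mch}.

At $t=0$, both $x(z,0)$ and $x_0(z)$ have derivative $\alpha_0$ and equal $b_2z+o(1)$ at $+\infty$. They therefore coincide, and \eqref{ic} follows from Theorem~\ref{thm:y}(2). Finally, Theorem~\ref{thm:y}(3) gives \eqref{bc} and also $m(\cdot,t)-A_j\in L^1(\R_j)$, because $|m-A_j|\,\dd x=A_j|\alpha-b_j|\,\dd z$.
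\end{proof}

\section{Concluding Remarks}

Assumption~\ref{ass:scat} served only to express $\alpha$, $p$, and $q$ through the RH problem. If these functions are taken from Proposition~\ref{prop:ode}, then statements (1)--(4) of Theorem~\ref{thm:y} and the conclusion of Theorem~\ref{thm:main} hold for all data satisfying Assumption~\ref{ass:data}, including nongeneric data and data with solitons. In that form the whole proof consists of Section~\ref{sec:ode} and the change of variables above. Since $\alpha_t$ is bounded on strips and $\inf\alpha_0>0$, the positivity condition always holds for some $T>0$.

In the main theorem of \cite{KST25}, the diffeomorphism property is printed for $t\in[0,T]$. The hypothesis and the argument given there concern $[0,T)$, and we have stated the theorem accordingly. Since $x_y=A_2\alpha$, the property holds at a finite endpoint $T$ exactly when $\alpha(\cdot,T)>0$. The following example shows that this can fail.

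By \eqref{volterra}, we have $W=1-\xi_1\xi_2+\ord(\varepsilon)$ uniformly on $\Gamma_2$ when $\varepsilon=\int(1+|z|)|\alpha_0-b|\,\dd z$ is small. On $\Gamma_2$ we have $|\xi_j|=1$, $\Im\xi_1<0$, and $\Im\xi_2\le0$, so $\xi_1\xi_2\ne1$. Thus Assumption~\ref{ass:scat} holds for small $\varepsilon$. Let $\alpha^\flat$ be obtained from $b$ by adding $L^{-2}$ on $[L,L+1]$. For this function $\varepsilon=\ord(L^{-1})$, and
\[
p[\alpha^\flat](L)=A_2-(A_2-A_1)\eul^{-b_2L},\qquad q[\alpha^\flat](L)\le A_2-c_0L^{-2}
\]
with $c_0>0$ independent of $L\ge1$. Fix $L$ so large that $\varepsilon$ is small and $q[\alpha^\flat](L)<p[\alpha^\flat](L)$. Change $\alpha^\flat$ within distance $\delta$ of its three jumps to get a smooth positive $\alpha_0$, bounded uniformly in $\delta$, with $\alpha_0(L)=\delta$. The corresponding $u_0$ is smooth and approaches $A_j$ exponentially, together with its derivatives. As $\delta\to0$, the value $\alpha_t(L,0)$ has a negative limit by \eqref{lip}. At the same time $\alpha_{tt}=q_t-p_t$ stays bounded for $t\le1$, since its bound depends only on $M$. So for small $\delta$ the function $\alpha(L,t)$ becomes negative. As $\alpha\to b_j$ at infinity uniformly for $t\le1$, there is a first time $T>0$ at which $\alpha$ has a zero, and $x(\cdot,T)$ is not a diffeomorphism.

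\end{document}
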